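\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^{n-1}}
\newcommand{\B}{\mathbb B}
\newcommand{\cC}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\Da}{\mathcal D_{\rm aff}}
\newcommand{\Ds}{\mathcal D_{\rm Sob}}
\newcommand{\da}{d_{\rm aff}}
\newcommand{\ds}{d_{\rm Sob}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}

\title[Affine Sobolev stability by comparison of deficits]
{Sharp Stability for the Affine $p$-Sobolev Inequality by Comparison of Deficits}
\author{Claude}
\date{Autonomous unpublished manuscript}

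\begin{document}

\begin{abstract}
Fan, Li and Zhang proved that, for $1<p<2$, the deficit in the affine $L^p$-Sobolev
inequality controls the square of the gradient distance to the extremals, and that the
exponent $2$ is optimal. We give a short proof. It shows that, for all $1<p<n$, the affine
deficit of a function is comparable to the Euclidean deficit of a suitable $SL(n)$ image
of that function.

\medskip
\noindent\textbf{Key words:} Affine Sobolev inequality, sharp stability, $L_p$ centroid
body, cosine transform.
\end{abstract}

\maketitle

\section{Introduction}

Fix $n\ge2$ and $1<p<n$, and put $q=p^*=np/(n-p)$, $p'=p/(p-1)$ and $\tau=n/p$. We write
$\|\cdot\|_r$ for the norm of $L^r(\R^n)$, and $\dot W^{1,p}$ for the space of real
functions $u\in L^q(\R^n)$ with $\nabla u\in L^p(\R^n)$. Aubin \cite{Aubin76} and Talenti
\cite{Talenti76} found the best constant $S=S_{n,p}$ in the Sobolev inequality
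$S\|u\|_q\le\|\nabla u\|_p$. Equality holds exactly on the set $\mathcal M$ of multiples of
translates and dilates of
\[
  U(x)=(1+|x|^{p'})^{-(n-p)/p}.
\]
For $u\neq0$, the Euclidean deficit and distance are
\[
  \Ds(u)=\frac{\|\nabla u\|_p}{S\|u\|_q}-1,\qquad
  \ds(u)=\inf_{V\in\mathcal M}\frac{\|\nabla(u-V)\|_p}{\|\nabla u\|_p}.
\]
Answering a question of Brezis and Lieb \cite{BL85}, Bianchi and Egnell \cite{BE91} showed
that $\Ds\ge c\,\ds^2$ when $p=2$. After the work in \cite{CFMP09,FN19,Neumayer20},
Figalli and Zhang \cite[Theorem~1.1]{FZ22} obtained the sharp estimate for all $1<p<n$:
\begin{equation}\label{eq:FZ}
  \Ds(u)\ge c_{n,p}\,\ds(u)^{\max\{2,p\}},\qquad u\in\dot W^{1,p}\setminus\{0\}.
\end{equation}
Zhou and Zou \cite{ZZ26} have since determined the order of the constant in $n$.

Let $\av{\cdot}$ be the average over $\Sp$, and set $m=\av{|\xi_1|^p}$. The affine energy
of $u$ is
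\[
  \E(u)=m^{-1/p}\av{A_\xi(u)^{-\tau}}^{-1/n},\qquad
  A_\xi(u)=\int_{\R^n}|\xi\cdot\nabla u|^p\,dx .
\]
Lutwak, Yang and Zhang \cite{LYZ02}, extending the case $p=1$ due to Zhang
\cite{Zhang99}, proved that $S\|u\|_q\le\E(u)\le\|\nabla u\|_p$. Both $\E(u)$ and
$\|u\|_q$ are invariant under the maps
\[
  (T_{\lambda A,x_0}u)(x)=\lambda^{-\frac{n-p}p}u(\lambda^{-1}A^{-1}x+x_0),
  \qquad \lambda>0,\ A\in SL(n),\ x_0\in\R^n .
\]
The affine extremals are the images of the multiples of $U$ under these maps. The affine
deficit, and the distance to the affine extremals used in \cite{FLZ1,FLZ2}, are
\[
  \Da(u)=\frac{\E(u)}{S\|u\|_q}-1,\qquad
  \da(u)=\inf_{b\in\R,\ \lambda,\,A,\,x_0}
  \frac{\|\nabla(T_{\lambda A,x_0}u-bU)\|_p}{\|\nabla T_{\lambda A,x_0}u\|_p}.
\]

\subsection*{Main result and relation to earlier work}

Our aim is a short proof of the following theorem of Fan, Li and Zhang
\cite[Theorem~1.1]{FLZ2}.

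\begin{theorem}\label{thm:main}
Let $n\ge2$ and $1<p<2$. There is $c_{n,p}>0$ such that
\[
  \Da(u)\ge c_{n,p}\,\da(u)^2\qquad\text{for all }u\in\dot W^{1,p}\setminus\{0\}.
\]
No smaller exponent can replace $2$.
\end{theorem}

The obvious inequality $\Da\le\Ds$ goes the wrong way for an application of
\eqref{eq:FZ}. We show that it can be reversed after a linear change of variables.

\begin{theorem}\label{thm:compare}
Let $1<p<n$ and $u\in\dot W^{1,p}\setminus\{0\}$. The function
$A\mapsto\|\nabla(u\circ A)\|_p$ attains its minimum on $SL(n)$, and every minimizer $A$
satisfies
\[
  \Da(u)\le\Ds(u\circ A)\le C_{n,p}\,\Da(u).
\]
\end{theorem}

With \eqref{eq:FZ}, this also recovers the estimate for $p\ge2$ proved by Fan, Li and
Zhang \cite{FLZ1} and, in a stronger form, by Frank, Li and Yang \cite{FLY26}.

\begin{corollary}\label{cor:all}
For $1<p<n$, one has $\Da\ge c_{n,p}\,\da^{\max\{2,p\}}$ on $\dot W^{1,p}\setminus\{0\}$.
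\end{corollary}

The proof in \cite{FLZ2} adapts the method of \cite{FZ22} to the affine energy and imports
its main lemmas. It requires a nonlinear expansion in each direction $\xi$, the kernel of
the affine Hessian (with separate arguments for $n=2$ and $n\ge3$), coercivity estimates
for $p^*\le2$ and for $p^*>2$, an affine profile decomposition, and a modulation over the
affine extremals. None of these steps occurs in the proof of Theorem~\ref{thm:compare},
which takes place on the sphere.

For $p=2$, Theorem~\ref{thm:compare} follows from the identity
$\E(u)=\min_A\|\nabla(u\circ A)\|_2$; see \cite{HL16,ST18}. For other $p$ the identity
fails, although its two sides remain comparable \cite{HL16}. Our starting point is the
proof of the affine inequality by Haddad, Jim\'enez and Montenegro \cite{HJM16}, which
combines the anisotropic Sobolev inequality with the $L_p$ Busemann--Petty centroid
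inequality. Nguyen \cite{Nguyen16} used this route to prove stability in $BV$.
Mar\'in Sola \cite{MS26} used it to reduce stability for affine Faber--Krahn and related
inequalities to the Euclidean case. Both rely on non-sharp stability estimates for the
centroid inequality; the one in \cite{MS26} has exponent $840(n+p)$ in the Banach--Mazur
distance.

The new ingredient here is a quadratic estimate for the centroid inequality in $L^2(\Sp)$,
Proposition~\ref{prop:global}. It is exactly what is needed to compare the deficits with
no loss in the exponent. Its local part is an expansion near the ball in the manner of
Fuglede \cite{Fuglede89}. Related linearizations of projection and centroid bodies appear
in \cite{Ivaki17,Reuter23}. The multipliers of the cosine transform also enter the Hessian
computations of \cite{FLZ1,FLZ2}.

\subsection*{Strategy of the proof}

Put $u$ in the position that minimizes $\|\nabla u\|_p$, and let $a(\xi)$ be $A_\xi(u)$
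divided by its mean. Let $\beta(a)\ge1$ be the volume ratio in the centroid inequality for
the body with radial function $a^{-1/p}$. We prove the chain
\[
  \Da(u)\ \ge\ \beta(a)^{1/n}-1\ \ge\ c\,\av{(a-1)^2}\ \ge\
  c'\Bigl(\frac{\|\nabla u\|_p}{\E(u)}-1\Bigr).
\]
The first inequality is the argument of \cite{HJM16}, and the last is Taylor's formula.
For the middle one, we expand $\beta$ at $a=1$. The second variation is positive on even
harmonics of degree at least four, and the choice of position removes degree two. Away
from $a=1$ we use the Arzel\`a--Ascoli theorem. The chain says that the affine deficit
controls the gap between the two energies, and hence the Euclidean deficit.

Section~\ref{sec:local} contains the local estimate for $\beta$, and
Section~\ref{sec:proof} proves the theorems. A reader who accepts \eqref{eq:FZ} can stop
there. So that the analytic difficulty of the range $1<p<2$ is not left inside a citation,
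Appendix~\ref{app} gives a short proof of \eqref{eq:FZ} in that range. With it, apart from
the sharp Sobolev inequality and textbook facts, Theorem~\ref{thm:main} rests only on the
classical results \eqref{eq:FH}, \eqref{eq:aniso}, \eqref{eq:BP} and \eqref{eq:Lions}.

Throughout, $c,C>0$ and the constants in $O(\cdot)$ depend only on $n$ and $p$, unless a
test function has been fixed.

\section{Second variation and a local estimate for centroid bodies}\label{sec:local}

In this section $1<p<n$. For a function $g$ on $\Sp$, we write $\|g\|=\av{g^2}^{1/2}$ and
$\|g\|_\infty=\sup|g|$, and $\nabla g$ is the spherical gradient. The unit ball of $\R^n$
is $\B$.

\subsection{The cosine transform}

For continuous $g$ on $\Sp$, let
\[
  \cC g(z)=m^{-1}\av{|z\cdot\xi|^p\,g(\xi)}_\xi,\qquad z\in\R^n .
\]
On the sphere, $\cC$ is self-adjoint and $\cC1=1$. The kernel and its gradient in $z$ are
bounded. Its Hessian $p(p-1)|z\cdot\xi|^{p-2}\xi\otimes\xi$ is integrable in $\xi$,
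because $p>1$, and depends continuously on $z\neq0$ in $L^1(\Sp)$. Hence
\begin{equation}\label{eq:smooth}
  \|\cC g\|_{C^1(\Sp)}\le C\av{|g|},\qquad \|\cC g\|_{C^2(\Sp)}\le C\|g\|_\infty .
\end{equation}
By the Funk--Hecke formula (see \cite[Section~2]{OPR}), $\cC$ multiplies spherical
harmonics of even degree $k$ by a number $\lambda_k$, where
\begin{equation}\label{eq:FH}
  \lambda_0=1,\qquad \lambda_{k+2}=\frac{p-k}{n+p+k}\,\lambda_k .
\end{equation}
The quadratic form that arises below is $J(w)=\av{|\nabla w|^2-(n-p)w^2}$.

\begin{lemma}\label{lem:gap}
There is $\nu=\nu(n,p)<1$ such that $\frac{n+p}{p^2}J(\cC f)\le\nu\|f\|^2$ for every even
continuous $f$ orthogonal to the harmonics of degrees $0$ and $2$.
\end{lemma}

\begin{proof}
On harmonics of degree $k$, the form $\frac{n+p}{p^2}J(\cC\,\cdot)$ has the eigenvalue
\[
  \nu_k=\frac{n+p}{p^2}\lambda_k^2\,\omega_k,\qquad
  \omega_k=k(k+n-2)-n+p=(k-1)(k+n-1)+p-1 .
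\]
Since $\lambda_2=p/(n+p)$ and $\omega_2=n+p$, we have $\nu_2=1$. For $k\ge2$, the identity
$\omega_{k+2}-\omega_k=2(n+2k)$ gives
\[
  (n+p+k)^2\omega_k-(k-p)^2\omega_{k+2}=(n+2k)\bigl[(n+2p)\omega_k-2(k-p)^2\bigr].
\]
The bracket is positive, because $\omega_k\ge(k-1)^2+(p-1)$ and
$(k-p)^2\le(k-1)^2+(p-1)^2$. By \eqref{eq:FH}, $\nu_{k+2}$ is therefore $\nu_k$ times a
number in $[0,1)$. Take $\nu=\nu_4$.
\end{proof}

\subsection{Two classical inequalities}

Let $h$ be a norm on $\R^n$, and let $K=\{x:x\cdot z\le h(z)\text{ for all }z\}$ be the
convex body with support function $h$. The sharp anisotropic Sobolev inequality
\cite{AFTL97,CNV04} states that
\begin{equation}\label{eq:aniso}
  \|h(\nabla u)\|_p\ge\bigl(|K|/|\B|\bigr)^{1/n}S\|u\|_q,\qquad u\in\dot W^{1,p}.
\end{equation}

Let $L$ be a star body, that is, a star-shaped set with positive continuous radial
function. Its centroid body $\Gamma_pL$ has support function
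$\bigl(\frac{n+p}{nm|L|}\int_L|z\cdot y|^p\,dy\bigr)^{1/p}$. The $L_p$ Busemann--Petty
centroid inequality \cite{LYZ00} (see also \cite{CG02}) states that
\begin{equation}\label{eq:BP}
  |\Gamma_pL|\ge|L|,\quad\text{with equality exactly for ellipsoids centered at }0 .
\end{equation}

Given a positive even continuous function $a$ on $\Sp$, define the norm
\[
  h_a=\bigl(\cC(a^{-\tau-1})\bigr)^{1/p},
\]
and let $K_a$ be the body with support function $h_a$. If $L_a$ has radial function
$a^{-1/p}$, then polar coordinates give $|L_a|=\av{a^{-\tau}}|\B|$ and
$K_a=\av{a^{-\tau}}^{1/p}\,\Gamma_pL_a$. Thus
\begin{equation}\label{eq:beta}
  \beta(a):=\frac{|K_a|/|\B|}{\av{a^{-\tau}}^{\tau+1}}=\frac{|\Gamma_pL_a|}{|L_a|}\ge1,
\end{equation}
with equality only if $a=P^{p/2}$ for a positive definite quadratic form $P$.

\subsection{The local estimate}

\begin{proposition}\label{prop:local}
There are $\eps_0,c>0$ with the following property. If $a$ is even, continuous and
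orthogonal to the harmonics of degree $2$, with $\av a=1$ and $\|a-1\|_\infty\le\eps_0$,
then $\beta(a)\ge1+c\|a-1\|^2$.
\end{proposition}

\begin{proof}
Put $f=a-1$ and $\eps=\|f\|_\infty$, so that $\|f\|\le\eps$ and $\av f=0$. On the sphere,
write $h_a^p=1+w$, where $w=\cC(a^{-\tau-1}-1)$. Since
$a^{-\tau-1}-1=-(\tau+1)f+O(f^2)$, the bounds \eqref{eq:smooth} give
\begin{equation}\label{eq:w}
  \|w\|_{C^1}\le C\|f\|,\qquad \|w\|_{C^2}\le C\eps,\qquad
  \|w+(\tau+1)\cC f\|_{C^1}\le C\|f\|^2 .
\end{equation}

The radial function of $K_a$ is
$\rho(\theta)=\inf\{h_a(\xi)/(\xi\cdot\theta):\xi\in\Sp,\ \xi\cdot\theta>0\}$. Let
$v=\log h_a=\frac1p\log(1+w)$, so that $|\nabla^2v|\le C\eps$. If $\xi$ lies at geodesic
distance $d<\pi/2$ from $\theta$, then $-\log\cos d\ge d^2/2$. For small $\eps$, Taylor's
formula along the geodesic yields
\[
  \log\frac{h_a(\xi)}{\xi\cdot\theta}
  \ge v(\theta)-|\nabla v(\theta)|\,d+\frac{1-C\eps}2\,d^2
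  \ge v(\theta)-\frac{|\nabla v(\theta)|^2}{2(1-C\eps)} .
\]
By \eqref{eq:w}, it follows that, pointwise on the sphere,
\[
  n\log\rho\ge\tau w-\frac\tau2w^2-\frac\tau{2p}|\nabla w|^2-C\eps\|f\|^2 .
\]
We exponentiate and average. Since $\tau(\tau-1)=\frac\tau p(n-p)$, the result is
\begin{equation}\label{eq:vol}
  \frac{|K_a|}{|\B|}=\av{\rho^n}\ge1+\tau\av w-\frac\tau{2p}J(w)-C\eps\|f\|^2 .
\end{equation}
Taylor's formula and \eqref{eq:w} also give
\begin{align*}
  \av w=\av{a^{-\tau-1}}-1&=\tfrac12(\tau+1)(\tau+2)\|f\|^2+O(\eps\|f\|^2),\\
  J(w)&=(\tau+1)^2J(\cC f)+O(\eps\|f\|^2),\\
  \av{a^{-\tau}}^{\tau+1}&=1+\tfrac12\tau(\tau+1)^2\|f\|^2+O(\eps\|f\|^2).
\end{align*}
Inserting these and \eqref{eq:vol} into \eqref{eq:beta}, we find
\[
  \beta(a)-1\ge\frac{\tau(\tau+1)}2\Bigl(\|f\|^2-\frac{n+p}{p^2}J(\cC f)\Bigr)
  -C\eps\|f\|^2 .
\]
Lemma~\ref{lem:gap} finishes the proof once $\eps_0$ is small.
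\end{proof}

\section{Compactness on the sphere and proof of Theorem~\ref{thm:main}}\label{sec:proof}

\subsection{Compactness on the sphere}

Let $\mathcal A$ be the set of even functions $a$ on $\Sp$ that are orthogonal to the
harmonics of degree $2$ and satisfy
\[
  \av a=1,\qquad n^{-p}\le ma\le1,\qquad m|a(\xi)-a(\xi')|\le p|\xi-\xi'| .
\]
By the Arzel\`a--Ascoli theorem, $\mathcal A$ is compact in $C(\Sp)$.

\begin{proposition}\label{prop:global}
There is $c>0$ such that $\beta(a)^{1/n}\ge1+c\|a-1\|^2$ for every $a\in\mathcal A$.
\end{proposition}

\begin{proof}
The map $a\mapsto h_a$ is continuous in the uniform norm, so $\beta$ is continuous on
$\mathcal A$. Suppose that $a\in\mathcal A$ and $\beta(a)=1$. Then $a=P^{p/2}$ for a
quadratic form $P$. As $P-\av P$ is a harmonic of degree $2$,
\[
  \bigl\langle(P^{p/2}-\av P^{p/2})(P-\av P)\bigr\rangle=0 .
\]
The integrand is positive wherever $P\ne\av P$, so $P$ is constant on the sphere and
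$a=1$. Hence $\beta\ge1+c$ on the compact set $\{a\in\mathcal A:\|a-1\|_\infty\ge\eps_0\}$.
On the rest of $\mathcal A$, Proposition~\ref{prop:local} applies. Since $\|a-1\|$ is
bounded on $\mathcal A$, we get $\beta(a)\ge1+c\|a-1\|^2$ everywhere, and we may take
$n$-th roots at the cost of a smaller $c$.
\end{proof}

\subsection{Choice of an affine position}

The position used here is that of \cite{HL16}.

\begin{lemma}\label{lem:position}
Let $u\in\dot W^{1,p}\setminus\{0\}$. Then $A\mapsto\|\nabla(u\circ A)\|_p$ attains its
minimum on $SL(n)$. If the identity is a minimizer, then
$a(\xi)=A_\xi(u)/(m\|\nabla u\|_p^p)$ belongs to $\mathcal A$.
\end{lemma}

\begin{proof}
A nonzero function in $L^q$ cannot be constant along a fixed direction, so
$N(z)=\|z\cdot\nabla u\|_p$ is a norm. Therefore
$\|\nabla(u\circ A)\|_p^p=m^{-1}\av{N(A\xi)^p}$ is continuous in $A$ and tends to infinity
with $|A|$. This gives a minimizer.

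Let $\mu$ be the image of the probability measure $|\nabla u|^p\,dx/\|\nabla u\|_p^p$
under $\nabla u/|\nabla u|$. Then
\[
  ma(\xi)=\int_{\Sp}|\xi\cdot\theta|^p\,d\mu(\theta).
\]
This shows that $a$ is even, that $\av a=1$ and $ma\le1$, and that $ma$ is $p$-Lipschitz.
Assume the identity is a minimizer. Differentiating $\int|e^{tM}\nabla u|^p\,dx$ at $t=0$
gives $\int\theta\cdot M\theta\,d\mu=0$ for every symmetric trace-free matrix $M$. In
other words, $\int Y\,d\mu=0$ for every harmonic $Y$ of degree $2$. Hence
$\av{aY}=\int\cC Y\,d\mu=\lambda_2\int Y\,d\mu=0$. The choice $M=\xi\otimes\xi-I/n$ gives
$\int(\xi\cdot\theta)^2d\mu=1/n$, and Jensen's inequality yields
$ma(\xi)\ge\int|\xi\cdot\theta|^{2p}d\mu\ge n^{-p}$.
\end{proof}

\subsection{Proofs of the theorems}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By Lemma~\ref{lem:position} and the invariance of $\Da$, we may assume that $A=I$. Let
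$a\in\mathcal A$ be as in that lemma, and set
\[
  \sigma=\av{a^{-\tau}}^{1/n}=\frac{\|\nabla u\|_p}{\E(u)} .
\]
The function $a$ has mean $1$ and is bounded below by a constant $c>0$. Jensen's
inequality and Taylor's formula therefore give
\begin{equation}\label{eq:sigma}
  0\le\sigma-1\le\av{a^{-\tau}}-1\le C\|a-1\|^2\le C .
\end{equation}
By Fubini's theorem,
\[
  \int_{\R^n}h_a(\nabla u)^p\,dx=m^{-1}\av{a^{-\tau-1}A_\xi(u)}=\sigma^n\|\nabla u\|_p^p .
\]
By \eqref{eq:beta}, $|K_a|/|\B|=\beta(a)\sigma^{n(\tau+1)}$. So \eqref{eq:aniso} with
$h=h_a$ reads $\sigma^\tau\|\nabla u\|_p\ge\beta(a)^{1/n}\sigma^{\tau+1}S\|u\|_q$, that is,
$1+\Da(u)\ge\beta(a)^{1/n}$. Proposition~\ref{prop:global} and \eqref{eq:sigma} now give
$\sigma-1\le C\Da(u)$. Consequently
\[
  \Da(u)\le\Ds(u)=\sigma\,\Da(u)+(\sigma-1)\le C\,\Da(u).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}]
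Take $A$ from Theorem~\ref{thm:compare}. The competitors in the definition of
$\ds(u\circ A)$ correspond to the maps $T_{\lambda A^{-1},x_0}$ in the definition of
$\da(u)$, so $\da(u)\le\ds(u\circ A)$. By \eqref{eq:FZ},
\[
  C\,\Da(u)\ge\Ds(u\circ A)\ge c\,\ds(u\circ A)^{\max\{2,p\}}\ge c\,\da(u)^{\max\{2,p\}} .
\]

It remains to show that the exponent $2$ cannot be lowered. As in \cite{FLZ2}, we break
the central symmetry of $U$, but we measure the effect by an affine invariant. For unit
$\xi$, put
\[
  N_\xi(u)=\|(\xi\cdot\nabla u)_+\|_p,\qquad
  \alpha_\xi(u)=\frac{|N_\xi(u)-N_{-\xi}(u)|}{N_\xi(u)+N_{-\xi}(u)}\le1 .
\]
Let $w=T_{\lambda A,x_0}u$ and $\xi=Ae_1/|Ae_1|$, so that $\alpha_\xi(w)=\alpha_{e_1}(u)$.
Normalize $\|\nabla w\|_p=1$, and let $r=\|\nabla(w-bU)\|_p$ with $b\in\R$. Since $U$ is
radial, $N_{\pm\xi}(bU)=c_0\|\nabla(bU)\|_p$, where $c_0=(m/2)^{1/p}\le1$. The triangle
inequality gives $|N_{\pm\xi}(w)-c_0|\le2r$. Hence $\alpha_\xi(w)\le4r/c_0$ if
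$r\le c_0/4$, and the same bound is trivial otherwise. Taking the infimum,
\[
  \da(u)\ge\tfrac14c_0\,\alpha_{e_1}(u).
\]
Because $|\partial_1U|$ is not independent of $x_1$ on $\{x_1>0\}$, there is
$\phi\in C_c^\infty(\{x_1>0\})$ with $\int|\partial_1U|^{p-1}\partial_1\phi\,dx\neq0$. For
$u_\eps=U+\eps\phi$,
\[
  N_{e_1}(u_\eps)^p-N_{-e_1}(u_\eps)^p
  =\int|\partial_1u_\eps|^{p-1}\partial_1u_\eps\,dx
  =p\eps\int|\partial_1U|^{p-1}\partial_1\phi\,dx+O(\eps^2).
\]
Both terms on the left have the same positive limit, so $\da(u_\eps)\ge c\eps$ for small
$\eps>0$. On the other hand, $U$ and $|\nabla U|$ are bounded below on the support of
$\phi$. Thus $\eps\mapsto\Ds(u_\eps)$ is smooth near $0$, where it takes its minimum value
$0$. Therefore $\Da(u_\eps)\le\Ds(u_\eps)\le C\eps^2$, which rules out every exponent
below $2$.
\end{proof}

\appendix

\section{The Euclidean estimate for $1<p<2$}\label{app}

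We prove \eqref{eq:FZ} for $1<p<2$. The contradiction scheme and the quantity $E$ below
come from \cite{BE91,FZ22}. The saving is in Lemma~\ref{lem:hardy}, which replaces the
compactness lemma \cite[Lemma~3.4]{FZ22} and covers $q\le2$ and $q>2$ at once. Its proof
uses a test function of Picone type; related tests appear in \cite{ZZ26}. We quote Lions'
compactness theorem \cite{Lions85}, in the form
\begin{equation}\label{eq:Lions}
  \Ds(u_j)\to0\quad\Longrightarrow\quad\ds(u_j)\to0 .
\end{equation}

Let $r=|x|$, $\gamma=\frac{n-p}{p-1}$ and $\Lambda=n\gamma^{p-1}$. Then
\[
  U'=-\gamma r^{p'-1}(1+r^{p'})^{-\tau},\qquad -\Delta_pU=\Lambda U^{q-1},\qquad
  \Lambda=S^p\|U\|_q^{p-q}.
\]
Set $Z_0=\frac{n-p}pU+rU'$ and
$\mathcal T=\operatorname{span}\{U,Z_0,\partial_1U,\dots,\partial_nU\}$. Every
$Z\in\mathcal T$ is bounded by a multiple of $U$. We write $\psi\perp\mathcal T$ if
$\int U^{q-2}Z\psi\,dx=0$ for all $Z\in\mathcal T$.

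\subsection{A truncated Hardy inequality}

\begin{lemma}\label{lem:hardy}
For $\varphi\in\dot W^{1,p}$, put $t=\varphi/U$, $\theta=\min\{|t|,1\}$, and
\[
  e=\min\{|\nabla\varphi|^p,\ |\nabla U|^{p-2}|\nabla\varphi|^2\},\qquad
  E=E(\varphi)=\int e\,dx .
\]
Then
\begin{align}
  \int(U^q+|\nabla U|^p)\,\theta^2\,dx&\le CE,\label{eq:H1}\\
  \|\theta^2\|_{L^{n/(n-1)}(U^qdx)}&\le CE,\label{eq:H2}\\
  \int_{\{|t|>2\}}|\varphi|^q\,dx&\le CE^{q/p}.\label{eq:H3}
\end{align}
\end{lemma}

\begin{proof}
If $b\ge|\nabla U|$ and $0<\eta\le1$, then
\begin{equation}\label{eq:young}
  \theta\,b^{p-1}|\nabla\varphi|\le\eta\,\theta^2b^p+e/\eta .
\end{equation}
Indeed, where $|\nabla\varphi|\le b$ this follows from Young's inequality and
$b^{p-2}|\nabla\varphi|^2\le e$. Elsewhere the left side is at most $|\nabla\varphi|^p=e$.

Let $G(t)=t^2$ for $|t|\le1$ and $G(t)=2|t|-1$ otherwise. Then $G\ge\theta^2$,
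$|G'|=2\theta$ and $tG'-G=\theta^2$. The function $UG(t)$ is bounded by $2|\varphi|$ and
has gradient $G'(t)\nabla\varphi-\theta^2\nabla U$, so it lies in $\dot W^{1,p}$. Testing
the equation of $U$ with it gives
\[
  \int(\Lambda U^q+|\nabla U|^p)\,\theta^2\,dx\le2\int\theta|\nabla U|^{p-1}|\nabla\varphi|\,dx .
\]
Now \eqref{eq:H1} follows from \eqref{eq:young} with $b=|\nabla U|$ and $\eta=1/4$.

Next let $w=U^{1+q/p'}\theta^2$, and note that $1+q/p'=q(n-1)/n$. With
$b^p=U^q+|\nabla U|^p$, \eqref{eq:young} gives
\[
  |\nabla w|\le CU^{q/p'}\bigl(\theta^2|\nabla U|+\theta|\nabla\varphi|\bigr)
  \le C(\theta^2b^p+e).
\]
So \eqref{eq:H2} follows from \eqref{eq:H1} and $\|w\|_{n/(n-1)}\le C\|\nabla w\|_1$.

Finally let $w=(|\varphi|-U)_+$. Since $|\nabla\varphi|^p\le e+|\nabla U|^p$, and
$\theta=1$ where $w>0$, we have $|\nabla w|^p\le C(e+\theta^2|\nabla U|^p)$. Also
$|\varphi|\le2w$ on $\{|t|>2\}$. The Sobolev inequality and \eqref{eq:H1} give
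\eqref{eq:H3}.
\end{proof}

\subsection{Nondegeneracy}

Define
\[
  H(\psi)=|\nabla U|^{p-2}\bigl(|\nabla\psi|^2+(p-2)(\partial_r\psi)^2\bigr),\qquad
  Q(\psi)=\int\bigl(H(\psi)-(q-1)\Lambda U^{q-2}\psi^2\bigr)\,dx .
\]
The next fact is known \cite{FN19,PV21,FZ22}. We prove it in the class of functions that
we need.

\begin{lemma}\label{lem:nondeg}
Let $\psi\in\dot W^{1,p}$ be such that $H(\psi)$ and $(U^q+|\nabla U|^p)(\psi/U)^2$ are
integrable. If $\psi\perp\mathcal T$ and $Q(\psi)\le0$, then $\psi=0$.
\end{lemma}

\begin{proof}
Write $\psi=\psi_0+\psi_1$, where $\psi_0(r)$ is the spherical mean of $\psi$. Both parts
satisfy the integrability and orthogonality assumptions, and $Q(\psi)=Q(\psi_0)+Q(\psi_1)$.
It suffices to show that $Q(\psi_i)\ge0$, with equality only if $\psi_i\in\mathcal T$.

Let $\kappa=(p-1)|U'|^{p-2}r^{n-1}$. For $Z\in\{U,U'\}$, with primes denoting $\partial_r$,
\begin{equation}\label{eq:jacobi}
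  \kappa(y')^2+\frac{(\kappa Z')'}Z\,y^2
  =\kappa Z^2\bigl((y/Z)'\bigr)^2+\Bigl(\kappa\frac{Z'}Zy^2\Bigr)'.
\end{equation}
When we average over the sphere and integrate in $r$, the last term drops out provided
\begin{equation}\label{eq:bdry}
  \int_0^\infty\kappa\,|Z'/Z|\,\av{y^2}\,\frac{dr}r<\infty,
\end{equation}
since the boundary terms then vanish along suitable sequences $r\to0$ and $r\to\infty$.

Take first $y=\psi_1$ and $Z=U'$. Condition \eqref{eq:bdry} follows from $|U''/U'|\le C/r$
and the Poincar\'e inequality $(n-1)\av{\psi_1^2}\le\av{|\nabla_{\Sp}\psi_1|^2}$.
Differentiating the radial equation of $U$ gives
$(\kappa U'')'/U'=(n-1)|U'|^{p-2}r^{n-3}-(q-1)\Lambda U^{q-2}r^{n-1}$. Hence
\[
  \frac{Q(\psi_1)}{|\Sp|}=\int_0^\infty\Bigl\langle\kappa(U')^2\bigl((\psi_1/U')'\bigr)^2
  +|U'|^{p-2}r^{n-3}\bigl(|\nabla_{\Sp}\psi_1|^2-(n-1)\psi_1^2\bigr)\Bigr\rangle\,dr\ge0 .
\]
Equality forces $\psi_1$ to be $U'$ times a harmonic of degree $1$, so that
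$\psi_1\in\mathcal T$.

Take next $y=\psi_0=U\zeta$ and $Z=U$. Condition \eqref{eq:bdry} holds because
$U|U'|^{p-1}/r=\gamma^{p-1}U^q+\gamma^{-1}|U'|^p$. Since
$(\kappa U')'=-(p-1)\Lambda U^{q-1}r^{n-1}$, \eqref{eq:jacobi} gives
\[
  \frac{Q(\psi_0)}{|\Sp|}
  =\int_0^\infty\bigl(\kappa U^2(\zeta')^2-(q-p)\Lambda U^qr^{n-1}\zeta^2\bigr)\,dr .
\]
Use the variable $s=(1+r^{p'})^{-1}$. Then $U^qr^{n-1}dr$ is proportional to $\pi(s)\,ds$,
where $\pi$ is the probability density $c\,s^{\tau-1}(1-s)^{n-\tau-1}$ on $(0,1)$. Moreover
$n\kappa U^2(s')^2=(q-p)\Lambda\,s(1-s)U^qr^{n-1}$. So $Q(\psi_0)$ is a positive multiple of
\[
  \int_0^1\bigl(s(1-s)\zeta_s^2-n\zeta^2\bigr)\pi\,ds .
\]
The density $\pi$ has mean $1/p$ and satisfies $(s(1-s)\pi)_s=-n(s-1/p)\pi$. As
$\int\zeta\pi\,ds=0$, the Cauchy--Schwarz inequality and Fubini's theorem give
\begin{align*}
  \int_0^1\zeta^2\pi\,ds
  &=\iint_{\sigma<t}\Bigl(\int_\sigma^t\zeta_s\,ds\Bigr)^2\pi(\sigma)\pi(t)\,d\sigma\,dt
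  \le\int_0^1\zeta_s^2\iint_{\sigma<s<t}(t-\sigma)\pi(\sigma)\pi(t)\,d\sigma\,dt\,ds\\
  &=\int_0^1\zeta_s^2\int_s^1(t-1/p)\pi(t)\,dt\,ds=\frac1n\int_0^1s(1-s)\zeta_s^2\,\pi\,ds .
\end{align*}
Thus $Q(\psi_0)\ge0$. Equality forces $\zeta$ to be affine in $s$, and then
$\psi_0\in\mathcal T$ because $Z_0=\gamma(s-1/p)U$.
\end{proof}

\subsection{Proof of \texorpdfstring{\eqref{eq:FZ}}{the Euclidean estimate} for $1<p<2$}

Suppose that $\Ds(u_j)<\ds(u_j)^2/j$ for a sequence $u_j\ne0$. Since $\ds\le1$,
\eqref{eq:Lions} gives $\ds(u_j)\to0$.

\smallskip
\emph{Step 1: orthogonality.} Normalize $\|\nabla u_j\|_p=\|\nabla U\|_p$, and let
\[
  \ell(u)=\int|\nabla U|^{p-2}\nabla U\cdot\nabla u\,dx=\Lambda\int U^{q-1}u\,dx .
\]
The function $|\ell(T_{\lambda I,x_0}u_j)|$ is continuous and tends to $0$ as
$|\log\lambda|+|x_0|\to\infty$, so it has a maximum. Replacing $u_j$ by
$\pm T_{\lambda I,x_0}u_j$, we may assume that this maximum is $\ell(u_j)$. Because
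$\ds(u_j)\to0$, we have $\ell(u_j)\to\ell(U)=\|\nabla U\|_p^p$. H\"older's inequality then
gives $\|\nabla(u_j+U)\|_p\to2\|\nabla U\|_p$, and $u_j\to U$ in $\dot W^{1,p}$ by uniform
convexity.

Stationarity in $(\lambda,x_0)$ means that $\int U^{q-2}Zu_j\,dx=0$ for $Z=Z_0$ and
$Z=\partial_iU$. The same holds with $U$ in place of $u_j$. After multiplying $u_j$ by
$\ell(U)/\ell(u_j)$, we therefore have
\[
  u_j=U+\varphi_j,\qquad \varphi_j\perp\mathcal T,\qquad 0<\|\nabla\varphi_j\|_p\to0 .
\]

\smallskip
\emph{Step 2: rescaling.} Let $\rho_j^2=E(\varphi_j)\le\|\nabla\varphi_j\|_p^p$, so that
$\rho_j\to0$. Applying H\"older's inequality on $\{|\nabla\varphi_j|\le|\nabla U|\}$, we get
\[
  \|\nabla\varphi_j\|_p^p\le\rho_j^p\|\nabla U\|_p^{p(2-p)/2}+\rho_j^2\le C\rho_j^p .
\]
Hence $\ds(u_j)\le C\rho_j$ and $\|\nabla u_j\|_p^p-S^p\|u_j\|_q^p=o(\rho_j^2)$. Put
$t_j=\varphi_j/U$ and $R(t)=|1+t|^q-1-qt$. Since $\ell(\varphi_j)=0$,
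\begin{align*}
  D_j&:=\|\nabla u_j\|_p^p-\|\nabla U\|_p^p
  =\int\bigl(|\nabla u_j|^p-|\nabla U|^p-p|\nabla U|^{p-2}\nabla U\cdot\nabla\varphi_j\bigr)dx,\\
  P_j&:=\|u_j\|_q^q-\|U\|_q^q=\int U^qR(t_j)\,dx .
\end{align*}
The concavity of $y\mapsto y^{p/q}$ gives
\begin{equation}\label{eq:DP}
  D_j\le\frac pq\Lambda P_j+o(\rho_j^2).
\end{equation}
Along a subsequence, $\psi_j=\varphi_j/\rho_j$ converges weakly in $\dot W^{1,p}$ and
almost everywhere to some $\psi\perp\mathcal T$, and $\nabla\varphi_j\to0$ almost
everywhere. By \eqref{eq:H1} and Fatou's lemma, $(U^q+|\nabla U|^p)(\psi/U)^2$ is
integrable.

\smallskip
\emph{Step 3: passage to the limit.} On $\{|t_j|>2\}$ we have
$0\le U^qR(t_j)\le C|\varphi_j|^q$. By \eqref{eq:H3}, this set contributes
$O(\rho_j^{2q/p})=o(\rho_j^2)$ to $P_j$. On its complement,
$0\le R(t_j)\le C\min\{t_j^2,1\}$. By \eqref{eq:H2}, the functions
$\rho_j^{-2}R(t_j)\mathbf 1_{\{|t_j|\le2\}}$ are bounded in $L^{n/(n-1)}$ of the finite
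measure $U^qdx$. They converge almost everywhere to $\frac12q(q-1)(\psi/U)^2$, so Vitali's
theorem yields
\begin{equation}\label{eq:Plim}
  \frac{P_j}{\rho_j^2}\to\frac{q(q-1)}2\int U^{q-2}\psi^2\,dx .
\end{equation}

The Hessian of $|z|^p$ is at least $p(p-1)|z|^{p-2}I$. By Taylor's formula, the integrand
of $D_j$ is at least $c(|\nabla U|+|\nabla\varphi_j|)^{p-2}|\nabla\varphi_j|^2$. In
particular it is nonnegative, and
\begin{equation}\label{eq:Dlow}
  D_j\ge c\rho_j^2 .
\end{equation}
By Egorov's theorem, $\R^n\setminus\{0\}$ is exhausted, up to a null set, by increasing
compact sets $F$ on which $\nabla\varphi_j\to0$ uniformly. On each $F$, the integrand of
$D_j$ is at least $(\frac p2-o(1))\rho_j^2H(\psi_j)$. The functional $\int_FH$ is convex
and lower semicontinuous on $\dot W^{1,p}$, hence weakly lower semicontinuous. Letting
first $j\to\infty$ and then $F$ increase, we obtain
\begin{equation}\label{eq:Dlim}
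  \liminf_{j\to\infty}\frac{D_j}{\rho_j^2}\ge\frac p2\int H(\psi)\,dx .
\end{equation}

By \eqref{eq:DP}, \eqref{eq:Plim} and \eqref{eq:Dlim}, $H(\psi)$ is integrable and
$Q(\psi)\le0$. Lemma~\ref{lem:nondeg} gives $\psi=0$. Then \eqref{eq:DP} and
\eqref{eq:Plim} give $D_j=o(\rho_j^2)$, which contradicts \eqref{eq:Dlow}. \qed

\end{document}
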